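\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\expl}{\tau_N^{\rm expl}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Critical Trichotomy by Time Reversal]{Variance-Feedback Noise at Critical Homogeneity: The Trichotomy by Time Reversal}
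\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ attracting diffusions whose noise amplitude is a power of their empirical variance. Hambly and Nguyen proved that, at critical homogeneity, one Gibbs average decides between consensus, recurrence across variance scales, and finite-time explosion. We give a simpler proof. All three cases come from a single identity for the exponential functional of the logarithmic radius, obtained by sliding a time window and reversing time. The proof needs no ergodic theorem, Poisson equation, elliptic regularity or occupation-time estimate. The identity also gives the exact mean of the reciprocal explosion time when the initial shape has the Gibbs law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $N\ge2$, $p>0$, $\kappa>0$, $\rho\in[0,1)$ and independent Brownian motions $B^0,\dots,B^N$ in $\R^n$. Hambly and Nguyen \cite{HN} introduced the particle system
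\begin{equation}\label{eq:particle}
 \dd X_t^i=\frac1N\sum_{k=1}^N K(X_t^k-X_t^i)\,\dd t
 +\kappa(S_t^N)^q\Bigl(\rho\,\dd B_t^0+\sqrt{1-\rho^2}\,\dd B_t^i\Bigr),\qquad 1\le i\le N,
\end{equation}
where
\[
 K(z)=|z|^pz,\qquad S_t^N=\frac1{2N^2}\sum_{i,k=1}^N|X_t^i-X_t^k|^2 .
\]
The drift pulls the particles together, while the noise strengthens as they spread. The two effects scale alike when $q=(p+2)/4$, which we assume throughout. The coefficients are then locally Lipschitz, so there is a unique maximal strong solution. We write $\expl$ for its lifetime. The initial configuration is deterministic unless stated otherwise; random data independent of the noise are covered by conditioning.

\subsection{The centered model, the result and the approach}

Subtracting the center of mass gives a process $Y^i=X^i-N^{-1}\sum_kX^k$ with values in
\[
 H=\Bigl\{y\in(\R^n)^N:\sum_iy^i=0\Bigr\},\qquad m:=\dim H=n(N-1),
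\]
and $S_t^N=|Y_t|^2/N$. The shape $Y_t/|Y_t|$ belongs to the unit sphere $\Sp$ of $H$. We use the objects of \cite{HN}, dropping some subscripts. Put $\bar p=(p+2)/2$ and
\[
 \varsigma=\kappa\sqrt{1-\rho^2}\,N^{-\bar p/2},\qquad
 c_N=n\kappa^2(1-\rho^2)\Bigl(1-\frac1N\Bigr),\qquad
 a_N=2\kappa\sqrt{\frac{1-\rho^2}{N}} .
\]
The interaction potential on $H$ and the normalized dissipation on $\Sp$ are
\[
 \cV(y)=\frac1{N(p+2)}\sum_{i<j}|y^i-y^j|^{p+2},\qquad
 \Theta_N(u)=N^{\bar p-2}\sum_{i,k}|u^i-u^k|^{p+2}.
\]
The Gibbs law $\Pi$ is the probability on $\Sp$ with density proportional to $e^{-2\cV/\varsigma^2}$ with respect to surface measure. For $m=1$ it is uniform on the two points of $\Sp$. Finally,
\begin{equation}\label{eq:Gamma}
 \overline\Theta_N=\int_\Sp\Theta_N\,\dd\Pi,\qquad
 \Gamma_N=c_N-\frac12a_N^2-\overline\Theta_N .
\end{equation}

The main result of \cite{HN}, Theorem~3.5 there, concerns solutions with $S_0^N>0$. Almost surely, the variance tends to zero if $\Gamma_N<0$, oscillates between zero and infinity without exploding if $\Gamma_N=0$, and explodes in finite time if $\Gamma_N>0$. We reprove the full statement as Theorem~\ref{thm:main}.

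As in \cite{HN}, we use an intrinsic clock, in which the increment $\ell$ of the logarithmic radius has stationary mean drift $\gamma=\frac12N^{-p/2}\Gamma_N$. The lifetime is a multiple of $\int_0^\infty e^{-p\ell_s}\dd s$. We study such integrals directly, without first finding the growth rate of $\ell$. Lemma~\ref{lem:identity} shows that, for a Gibbs-distributed initial shape and every $\lambda\in\R$,
\begin{equation}\label{eq:intro}
 \E\Bigl[\Bigl(\int_0^\infty e^{-\lambda\ell_s}\dd s\Bigr)^{-1}\Bigr]
 -\E\Bigl[\Bigl(\int_0^\infty e^{\lambda\ell_s}\dd s\Bigr)^{-1}\Bigr]=\lambda\gamma .
\end{equation}
The two integrals cannot both be finite, and finiteness of each obeys a zero--one law. So one of the two expectations vanishes, and the first integral is finite exactly when $\lambda\gamma>0$. This settles explosion in all three cases at once, including the boundary case $\Gamma_N=0$, which is the delicate one in \cite{HN}. Table~\ref{tab:compare} compares the two proofs.

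\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{0.25\textwidth}p{0.40\textwidth}p{0.28\textwidth}@{}}
\toprule
Step & In \cite{HN} & Here\\
\midrule
Consensus is not reached & Separate Lyapunov lemma & Automatic\\
$\Gamma_N\ne0$ & Ergodic theorem for the shape & \eqref{eq:intro} and It\^o's formula\\
$\Gamma_N=0$, oscillation & Poisson equation, $C^{2,\alpha}$ regularity, Dambis--Dubins--Schwarz theorem & \eqref{eq:intro} and a deterministic shift\\
$\Gamma_N=0$, no explosion & Bracket bounds, second time change, Brownian occupation time & \eqref{eq:intro}\\
\bottomrule
\end{tabular}
\medskip
\caption{Ingredients of the two proofs. Identity \eqref{eq:intro} is always used together with the zero--one law of Lemma~\ref{lem:shape}.}
\label{tab:compare}
\end{table}

No result of \cite{HN} is assumed. Besides It\^o's formula and martingale convergence, we use three textbook facts: Girsanov's theorem with its Cameron--Martin case, uniqueness for stochastic equations with Lipschitz coefficients, and the symmetry and strict positivity of the heat kernel on a sphere of positive dimension.

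\subsection{Literature overview}

The centering, the polar decomposition and the intrinsic clock are taken from \cite{HN}, as are the elementary estimates of Lemma~\ref{lem:bounds}. The clock is an instance of Lamperti's representation of self-similar Markov processes; see \cite{ACGZ} for the version in $\R^d$. Averaging the radial drift over an angular diffusion goes back to Khasminskii \cite{Kh}.

The process $\ell$ is Markov additive. Laws of large numbers for such processes are proved in \cite{KR}, and the classical ergodic-theoretic tools for stationary increments of mean zero are due to Kesten \cite{Kesten} and Atkinson \cite{Atk}. Finiteness of exponential functionals is characterized in \cite{BY} for L\'evy processes, where the mean of the reciprocal is also classical, and in \cite{AW,BS} for discrete modulating chains. We use none of these results.

The idea behind \eqref{eq:intro} comes from another area. Differentiating the expected logarithm of an exponential functional at an endpoint and then reversing time is Molchan's device for persistence probabilities \cite{Mol}; see also \cite{AGP}. For Brownian motion with drift, the finite-horizon form of \eqref{eq:intro} follows from formulas (101)--(102) in the arXiv version of Comtet, Monthus and Yor \cite{CMY}. Logarithmic Cameron--Martin shifts are used to link exponential functionals with one-sided bounds in \cite{Aur}. The contribution of this note is to combine these ideas into a proof of the whole trichotomy.

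\subsection{Outline}
Section~\ref{sec:structure} contains the algebra of the model. Section~\ref{sec:radius} proves \eqref{eq:intro} and classifies the behavior of $\ell$. Section~\ref{sec:trichotomy} returns to the particles.

\section{Centered dynamics and dissipation}\label{sec:structure}

We begin with the generator of $Y$ in logarithmic polar coordinates. On $\Sp$, define
\[
 \cG=\frac{\varsigma^2}2\Delta_\Sp-\nabla_\Sp\cV\cdot\nabla_\Sp,\qquad
 g=\frac{m-2}2\varsigma^2-(p+2)\cV,\qquad
 \gamma=\int_\Sp g\,\dd\Pi ,
\]
with $\cG=0$ if $m=1$. Note that $\cV$ is of class $C^2$.

\begin{proposition}\label{prop:polar}
The process $Y$ is the maximal solution of
\begin{equation}\label{eq:Y}
 \dd Y_t=-\nabla\cV(Y_t)\,\dd t+\varsigma|Y_t|^{\bar p}\,\dd W_t,
\end{equation}
where $W$ is a standard Brownian motion on $H$, and its lifetime is $\expl$. In the coordinates $y=e^xu$, with $x\in\R$ and $u\in\Sp$, its generator is
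\begin{equation}\label{eq:polar}
 \cL=|y|^p\Bigl(\cG+g(u)\,\partial_x+\frac{\varsigma^2}2\partial_x^2\Bigr).
\end{equation}
Moreover, $\Theta_N=2(p+2)N^{p/2}\cV$ on $\Sp$, and $\Gamma_N=2N^{p/2}\gamma$.
\end{proposition}

\begin{proof}
The drift in \eqref{eq:particle} equals $-\nabla\cV(Y_t)$ and lies in $H$. Orthogonal projection onto $H$ removes $B^0$ and sends $(B^1,\dots,B^N)$ to a standard Brownian motion $W$. Since $S_t^N=|Y_t|^2/N$, this gives \eqref{eq:Y}. The center of mass is a stochastic integral of a continuous function of $Y$, so it exists as long as $Y$ does.

Thus $\cL=\frac12\varsigma^2|y|^{p+2}\Delta-\nabla\cV\cdot\nabla$. Formula \eqref{eq:polar} follows from
\[
 |y|^2\Delta=\partial_x^2+(m-2)\partial_x+\Delta_\Sp,\qquad
 \nabla\cV\cdot\nabla=|y|^p\bigl((p+2)\cV(u)\partial_x+\nabla_\Sp\cV\cdot\nabla_\Sp\bigr),
\]
where the second identity uses that $\cV$ is homogeneous of degree $p+2$. The formula for $\Theta_N$ is immediate from the definitions. Since $c_N-\frac12a_N^2=(m-2)\varsigma^2N^{p/2}$, it gives $2N^{p/2}g=c_N-\frac12a_N^2-\Theta_N$, which we integrate against $\Pi$.
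\end{proof}

The next lemma is needed only for the explicit constants in the theorem. With $d=\min\{n,N-1\}$, set $\cB_{p,N}=2^{\bar p}N^{p/2}$ and
\[
 \cA_{p,n,N}=2^{\bar p}
 \begin{cases}
 \bigl(\frac N{N-1}\bigr)^{p/2},&p<2,\\[1mm]
 \max\bigl\{\bigl(\frac N{N-1}\bigr)^{p/2},\,(1+\frac1d)^{\bar p/2}\bigr\},&p\ge2.
 \end{cases}
\]

\begin{lemma}\label{lem:bounds}
We have $\cA_{p,n,N}\le\Theta_N\le\cB_{p,N}$ on $\Sp$. If $m=1$, then $\Theta_N\equiv2^{p+1}$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be obtained by choosing two independent uniform indices in the list $(\sqrt Nu^i)_{i\le N}$, and put $D=|\xi-\xi'|^2$. Then $\E\xi=0$, $\E|\xi|^2=1$, $\E D=2$ and $\Theta_N(u)=\E D^{\bar p}$. From $D\le2N$ we get $\Theta_N(u)\le2(2N)^{p/2}=\cB_{p,N}$. As $\P(D>0)\le1-1/N$, H\"older's inequality gives $2^{\bar p}\le\Theta_N(u)(1-1/N)^{p/2}$. The covariance $\Sigma$ of $\xi$ has trace one and rank at most $d$, so
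\[
 \E D^2=2\E|\xi|^4+2+4\tr(\Sigma^2)\ge4(1+1/d).
\]
For $p\ge2$, the remaining bound follows from $\E D^{\bar p}\ge(\E D^2)^{\bar p/2}$. If $m=1$, then $D$ is uniform on $\{0,4\}$, so $\E D^{\bar p}=2^{p+1}$.
\end{proof}

\section{The logarithmic radius: an identity and its consequences}\label{sec:radius}

Let $U$ be the diffusion on $\Sp$ with generator $\cG$, and let $\beta$ be an independent real Brownian motion. Define
\[
 \ell_\tau=\int_0^\tau g(U_s)\,\dd s+\varsigma\beta_\tau,\qquad
 I_\lambda(T)=\int_0^Te^{-\lambda\ell_s}\,\dd s,\qquad I_\lambda=I_\lambda(\infty)\in(0,\infty].
\]
The pair $(\ell,U)$ is generated by the operator in parentheses in \eqref{eq:polar}. We write $\P_u$ or $\P_\Pi$ according as $U_0=u$ or $U_0\sim\Pi$, and $(\cF_\tau)$ for the filtration of $(U,\beta)$. If $m=1$, then $U$ is constant, and we replace $\Sp$ by its starting point and $\Pi$ by the unit mass there. This does not change $\gamma$, because $\cV$ is even.

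Only two properties of the shape process are needed.

\begin{lemma}\label{lem:shape}\leavevmode
\begin{enumerate}
\item[(i)] \textnormal{(Reversibility.)} Under $\P_\Pi$, the process $\ell$ has stationary increments, $\E_\Pi\ell_1=\gamma$, and $(\ell_T-\ell_{T-s})_{s\le T}$ has the same law as $(\ell_s)_{s\le T}$ for each $T>0$.
\item[(ii)] \textnormal{(Zero--one law.)} For each $\lambda\in\R$, the probability $\P_u(I_\lambda<\infty)$ does not depend on $u$ and equals $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $U$ is stationary and reversible under $\P_\Pi$, and that the law of $U_1$ under every $\P_u$ is equivalent to $\Pi$. This is trivial for $m=1$. For $m\ge2$, put $\psi=e^{-\cV/\varsigma^2}$ and $w=\varsigma^2\Delta_\Sp\psi/(2\psi)$, a bounded function. By It\^o's formula and Girsanov's theorem, the law of $U$ on $[0,T]$ has the positive density
\[
 \frac{\psi(U_T)}{\psi(U_0)}\exp\Bigl(-\int_0^Tw(U_s)\,\dd s\Bigr)
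\]
with respect to spherical Brownian motion with generator $\frac12\varsigma^2\Delta_\Sp$ and the same starting point. Positivity of the heat kernel gives the equivalence. Since $\Pi$ has density proportional to $\psi^2$, the density of $\P_\Pi$ with respect to stationary spherical Brownian motion is proportional to $\psi(U_0)\psi(U_T)\exp(-\int_0^Tw(U_s)\dd s)$. Both this density and the reference law are unchanged by time reversal. So $U$ is reversible, and in particular $\Pi$ is invariant. Part (i) follows, because the increments of the independent process $\beta$ are also stationary and reversible.

For (ii), let $E=\{I_\lambda<\infty\}$ and $h(u)=\P_u(E)$. For each $k$, the event $E$ is unchanged when $\ell$ is replaced by $\ell_{k+\cdot}-\ell_k$. Hence $h(U_k)$ is the conditional probability of $E$ given $\cF_k$. Under $\P_\Pi$ this martingale is stationary, so
\[
 \E_\Pi\bigl(h(U_1)-h(U_0)\bigr)^2=\E_\Pi h(U_1)^2-\E_\Pi h(U_0)^2=0 .
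\]
The law of $(U_0,U_1)$ is equivalent to $\Pi\otimes\Pi$, so $h$ equals a constant $c$ almost everywhere. Then $h(u)=\E_uh(U_1)=c$ for every $u$. Finally, $c=h(U_k)\to\mathbf 1_E$ almost surely by martingale convergence, so $c\in\{0,1\}$.
\end{proof}

We can now prove the key identity, with the convention $1/\infty=0$.

\begin{lemma}\label{lem:identity}
For every $\lambda\in\R$,
\begin{equation}\label{eq:identity}
 \E_\Pi[1/I_\lambda]-\E_\Pi[1/I_{-\lambda}]=\lambda\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$ and consider the $C^1$ process $F(t)=\log\int_t^{t+T}e^{-\lambda\ell_s}\dd s$. Both
\[
 F(t)+\lambda\ell_t=\log\int_0^Te^{-\lambda(\ell_{t+s}-\ell_t)}\dd s
 \quad\text{and}\quad
 F'(t)=\frac{e^{-\lambda(\ell_{t+T}-\ell_t)}-1}{\int_0^Te^{-\lambda(\ell_{t+s}-\ell_t)}\dd s}
\]
are fixed functionals of $\ell_{t+\cdot}-\ell_t$, so their laws under $\P_\Pi$ do not depend on $t$. They are integrable, as are $1/I_{\pm\lambda}(T)$, because $g$ is bounded and so $\sup_{s\le T}|\ell_s|$ has all exponential moments. Therefore
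\[
 \E_\Pi F'(0)=\E_\Pi\int_0^1F'(t)\,\dd t=\E_\Pi[F(1)-F(0)]=-\lambda\E_\Pi\ell_1=-\lambda\gamma .
\]
On the other hand,
\[
 F'(0)=\Bigl(\int_0^Te^{\lambda(\ell_T-\ell_{T-s})}\dd s\Bigr)^{-1}-\frac1{I_\lambda(T)},
\]
and by Lemma~\ref{lem:shape}(i) the first term has the law of $1/I_{-\lambda}(T)$. This proves \eqref{eq:identity} with $I_{\pm\lambda}(T)$ in place of $I_{\pm\lambda}$. Both reciprocals decrease in $T$, so dominated convergence lets us send $T\to\infty$.
\end{proof}

The identity determines the behavior of $\ell$ from every initial shape.

\begin{proposition}\label{prop:ell}
For every $\lambda\in\R$ we have $\E_\Pi[1/I_\lambda]=(\lambda\gamma)^+$. For every $u\in\Sp$, the following hold $\P_u$-almost surely.
\begin{enumerate}
\item[(i)] $I_\lambda<\infty$ if $\lambda\gamma>0$, and $I_\lambda=\infty$ otherwise.
\item[(ii)] $\ell_\tau\to+\infty$ if $\gamma>0$, and $\ell_\tau\to-\infty$ if $\gamma<0$.
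\item[(iii)] $\liminf_{\tau\to\infty}\ell_\tau=-\infty$ and $\limsup_{\tau\to\infty}\ell_\tau=+\infty$ if $\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $e^x+e^{-x}\ge2$, we have $I_\lambda+I_{-\lambda}=\infty$ on every path. By the zero--one law, one of $I_\lambda$ and $I_{-\lambda}$ is almost surely infinite. So one of the two nonnegative expectations in \eqref{eq:identity} is zero, which forces $\E_\Pi[1/I_\lambda]=(\lambda\gamma)^+$. Thus $\P_\Pi(I_\lambda<\infty)>0$ exactly when $\lambda\gamma>0$, and the zero--one law gives (i).

For (ii), take $\lambda=\operatorname{sgn}\gamma$ and write
\[
 \dd e^{-\lambda\ell_\tau}=e^{-\lambda\ell_\tau}\Bigl[\Bigl(\frac{\varsigma^2}2-\lambda g(U_\tau)\Bigr)\dd\tau-\lambda\varsigma\,\dd\beta_\tau\Bigr].
\]
The total variation of the drift is at most a constant times $I_\lambda$, and the total bracket is $\varsigma^2I_{2\lambda}$. Both are finite by (i), so $e^{-\lambda\ell_\tau}$ converges. The limit is zero because $I_\lambda<\infty$.

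For (iii), take $\lambda=\pm1$, so that $I_\lambda=\infty$ almost surely by (i). The function $2\lambda\varsigma^{-1}\log(1+\tau)$ vanishes at zero and has derivative in $L^2(0,\infty)$. By the Cameron--Martin theorem, adding it to $\beta$ gives an equivalent law on paths indexed by $[0,\infty)$. As $\beta$ is independent of $U$, the shifted integral is also infinite:
\[
 \int_0^\infty\frac{e^{-\lambda\ell_\tau}}{(1+\tau)^2}\,\dd\tau=\infty\qquad\text{almost surely}.
\]
Hence the continuous process $e^{-\lambda\ell}$ is unbounded, for both signs of $\lambda$.
\end{proof}

\section{The particle system: consensus, recurrence and explosion}\label{sec:trichotomy}

It remains to pass to physical time. Let $\cA_{p,n,N}^\sharp$ and $\cB_{p,n,N}^\sharp$ denote the minimum and maximum of $\Theta_N$ on $\Sp$.

\begin{theorem}[{\cite[Theorem~3.5]{HN}}]\label{thm:main}
Let $p>0$, $\rho<1$, $q=(p+2)/4$ and $S_0^N>0$, and define $\Gamma_N$ by \eqref{eq:Gamma}. Almost surely,
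\begin{align*}
 \Gamma_N<0&\quad\Rightarrow\quad\expl=\infty\ \text{ and }\ S_t^N\to0,\\
 \Gamma_N=0&\quad\Rightarrow\quad\expl=\infty,\quad\liminf_{t\to\infty}S_t^N=0,\quad\limsup_{t\to\infty}S_t^N=\infty,\\
 \Gamma_N>0&\quad\Rightarrow\quad\expl<\infty .
\end{align*}
Furthermore, $\Theta_N=2(p+2)N^{p/2}\cV$ on $\Sp$, $\overline\Theta_N=2^{p+1}$ if $m=1$, and
\[
 \cA_{p,n,N}\le\cA_{p,n,N}^\sharp\le\overline\Theta_N\le\cB_{p,n,N}^\sharp\le\cB_{p,N}.
\]
\end{theorem}

\begin{proof}
The statements about $\Theta_N$ and $\overline\Theta_N$ follow from Proposition~\ref{prop:polar} and Lemma~\ref{lem:bounds}.

Write $Y_0=ru$ with $r>0$ and $u\in\Sp$. Under $\P_u$, put
\[
 Z_\tau=re^{\ell_\tau}U_\tau,\qquad t(\tau)=\int_0^\tau|Z_s|^{-p}\,\dd s=r^{-p}I_p(\tau).
\]
Let $\tau(\cdot)$ be the inverse of $t(\cdot)$, and set $\widetilde Y_t=Z_{\tau(t)}$ for $t<t(\infty)$. By \eqref{eq:polar}, the process $f(Z_\tau)-\int_0^\tau\cL f(Z_s)\,\dd t(s)$ is a martingale for $f\in C_c^\infty(H\setminus\{0\})$. By optional stopping, $\widetilde Y$ solves the martingale problem for $\cL$ stopped on leaving the annulus $\{1/k<|y|<k\}$. The coefficients of \eqref{eq:Y} agree there with bounded Lipschitz functions, so this stopped problem has only one solution \cite[Theorem~4.6.1]{EK}. Thus $Y$ and $\widetilde Y$, stopped on leaving any such annulus, have the same law.

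Proposition~\ref{prop:ell} shows that $\ell$ is unbounded, so the exit times of $\widetilde Y$ increase to $t(\infty)$ as $k\to\infty$. If $\eta\le\expl$ is the limit of the exit times of $Y$, we obtain
\begin{equation}\label{eq:law}
 \bigl(\eta,(Y_t)_{t<\eta}\bigr)\overset{\rm law}{=}\bigl(r^{-p}I_p,(Z_{\tau(t)})_{t<r^{-p}I_p}\bigr).
\end{equation}

Now apply Proposition~\ref{prop:ell}, recalling that $\Gamma_N$ and $\gamma$ have the same sign, that $S_t^N=|Y_t|^2/N$, and that $\tau(t)\to\infty$ as $t\uparrow t(\infty)$. If $\Gamma_N\le0$, part (i) with $\lambda=p$ gives $\eta=\infty$, so the solution is global. The stated behavior of $S_t^N$ is then part (ii) for $\Gamma_N<0$ and part (iii) for $\Gamma_N=0$. If $\Gamma_N>0$, part (i) gives $\eta<\infty$, and part (ii) gives $|Y_t|\to\infty$ as $t\uparrow\eta$. Hence $\expl=\eta<\infty$.
\end{proof}

In every case $\eta=\expl$, so the variance stays positive throughout the lifetime. This recovers \cite[Lemma~3.4]{HN}. The proof also gives a meaning to the size of $\Gamma_N$, and not just to its sign.

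\begin{corollary}\label{cor:mean}
Suppose that $S_0^N>0$ is deterministic and that the initial shape has law $\Pi$, independently of the noise. Then
\[
 \E\bigl[1/\expl\bigr]=\frac p2\,(S_0^N)^{p/2}\,\max\{\Gamma_N,0\}.
\]
\end{corollary}

\begin{proof}
Integrate \eqref{eq:law} over $u$. By Proposition~\ref{prop:ell}, the left-hand side equals $r^p\,\E_\Pi[1/I_p]=r^pp\gamma^+$. Substitute $r^2=NS_0^N$ and $\gamma=\frac12N^{-p/2}\Gamma_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ} L.~Alili, L.~Chaumont, P.~Graczyk and T.~\.Zak, \emph{Inversion, duality and Doob $h$-transforms for self-similar Markov processes}, arXiv:1601.08056.

\bibitem{AW} L.~Alili and D.~Woodford, \emph{On the finiteness and tails of perpetuities under a Lamperti--Kiu MAP}, arXiv:1811.10286.

\bibitem{Atk} G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

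\bibitem{Aur} F.~Aurzada, \emph{On the one-sided exit problem for fractional Brownian motion}, Electron. Commun. Probab. \textbf{16} (2011), 392--404.

\bibitem{AGP} F.~Aurzada and N.~Guillotin-Plantard, \emph{Persistence exponent for discrete-time, time-reversible processes}, arXiv:1502.06799.

\bibitem{BS} A.~Behme and A.~Sideris, \emph{Exponential functionals of Markov additive processes}, arXiv:1911.03168.

\bibitem{BY} J.~Bertoin and M.~Yor, \emph{Exponential functionals of L\'evy processes}, Probab. Surv. \textbf{2} (2005), 191--212.

\bibitem{CMY} A.~Comtet, C.~Monthus and M.~Yor, \emph{Exponential functionals of Brownian motion and disordered systems}, J. Appl. Probab. \textbf{35} (1998), 255--271; arXiv:cond-mat/9601014.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{HN} B.~Hambly and V.~Nguyen, \emph{Variance-feedback noise in interacting diffusions: shape dynamics and mean-field limits}, arXiv preprint, October 2026.

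\bibitem{Kesten} H.~Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. \textbf{49} (1975), 205--211.

\bibitem{Kh} R.~Z. Khasminskii, \emph{Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems}, Theory Probab. Appl. \textbf{12} (1967), 144--147.

\bibitem{KR} A.~E. Kyprianou and V.~Rivero, \emph{The strong law of large numbers and a functional central limit theorem for general Markov additive processes}, arXiv:2505.10956.

\bibitem{Mol} G.~M. Molchan, \emph{Maximum of a fractional Brownian motion: probabilities of small values}, Comm. Math. Phys. \textbf{205} (1999), 97--111.

\end{thebibliography}

\end{document}
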